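\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\ee}{\mathrm{ee}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\loc}{\mathrm{loc}}

\title[Energy-transport limit of the Boltzmann--Poisson system]{On the diffusive limit of the semiconductor Boltzmann--Poisson system: the energy-transport model for arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the diffusive limit of the Boltzmann--Poisson system for electrons in a crystal, when elastic collisions and electron--electron collisions with Pauli exclusion dominate. Ben Abdallah, Desvillettes and G\'enieys proved convergence to the energy-transport model under the unverified hypothesis that the distribution function stays uniformly away from $0$ and $1$. We remove this hypothesis in a periodic domain. For arbitrary initial data, weak solutions converge strongly, along a subsequence and globally in time, to a local Fermi--Dirac distribution whose moments solve the energy-transport system. Vacuum, full bands and zero temperature are allowed. The proof combines compensated compactness with a rigidity lemma for states of small entropy dissipation. A relative entropy argument then shows that the whole family converges to the strong solution of the limit system for as long as that solution exists.
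\end{abstract}
\keywords{Semiconductor Boltzmann equation, Energy-transport model, Diffusive limit, Compensated compactness, Relative entropy}

\maketitle
\tableofcontents

\section{Introduction}

The semiclassical Boltzmann equation describes the transport of electrons in a crystal. Device simulations usually replace it by a macroscopic model. When the electrons are hotter than the lattice, a standard choice is the energy-transport model, a parabolic system for density and energy \cite{Ju}. This paper justifies the passage from the first description to the second. In dimensionless variables the kinetic system is
\begin{align}
&\eps^2\partial_tf_\eps+\eps\big(v\cdot\nabla_xf_\eps+E_\eps\cdot\nabla_kf_\eps\big)=Q_\el f_\eps+\gamma_\eps Q_\ee(f_\eps)+\eps^2Q_\ph(f_\eps),\label{eq:B}\\
&E_\eps=-\nabla V_\eps,\qquad -\Delta V_\eps=\rho_\eps-n_D-\int_{\T^3}(\rho_\eps-n_D)\,dx,\qquad \rho_\eps=\langle f_\eps\rangle,\label{eq:P}
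\end{align}
with $f_\eps|_{t=0}=f_{\eps0}$. Here $f_\eps(t,x,k)\in[0,1]$ is the occupation number at position $x\in\T^3=\R^3/\mathbb Z^3$ and wave vector $k$ in the Brillouin zone $\B=\R^3/(2\pi\mathbb Z)^3$, and $\langle\cdot\rangle$ is the integral over $\B$. The energy band is $\omega(k)$, the velocity is $v=\nabla\omega$, and $n_D\in L^\infty(\T^3)$ is the doping profile. The parameter $\eps$ is the Knudsen number and $\gamma_\eps$ is the relative strength of electron--electron collisions.

The three operators model elastic scattering, electron--electron collisions and inelastic scattering by phonons. We write $f'=f(k')$, $f_1=f(k_1)$, and so on, and set
\begin{gather*}
G^+=f'(1-f),\qquad G^-=f(1-f'),\qquad \CC\psi=\psi'+\psi_1'-\psi-\psi_1,\\
Z^+=f'f_1'(1-f)(1-f_1),\qquad Z^-=ff_1(1-f')(1-f_1'),\qquad Z=Z^+-Z^-.
\end{gather*}
The operators are defined by
\begin{equation}\label{eq:Q}
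\begin{aligned}
\langle\psi\,Q_\el f\rangle&=-\frac12\int(f'-f)(\psi'-\psi)\,dW_\el,\\
\langle\psi\,Q_\ee(f)\rangle&=-\frac14\int Z(f)\,\CC\psi\,dW_\ee,\\
\langle\psi\,Q_\ph(f)\rangle&=\int f(1-f')(\psi'-\psi)\,dW_\ph.
\end{aligned}
\end{equation}
Here $W_\ph$ is a nonnegative measure on $\B^2$, and
\[
dW_\el=\phi_\el\,\delta(\omega'-\omega)\,dk\,dk',\qquad dW_\ee=\phi_\ee\,\delta(\CC\omega)\,dk\,dk_1\,dq,
\]
where in the second formula $k'=k+q$ and $k_1'=k_1-q$. These sums are taken in $\B$, so umklapp processes are included.

\subsection{Formal derivation of the limit system}
The operators $Q_\el$ and $Q_\ee$ conserve mass and energy. They vanish on the Fermi--Dirac distributions
\[
M_w(k)=\frac1{1+e^{-a-b\omega(k)}},\qquad w=(a,b)\in\R^2,
\]
where $-1/b$ is the temperature. For $0\le f\le1$ let $\mathcal U(f)=(\langle f\rangle,\langle\omega f\rangle)$, and let $\K\subset\R^2$ be the compact convex set of all such pairs $U=(\rho,e)$. By Lemma \ref{lem:eq}, each $U$ in the interior $\K^\circ$ equals $\mathcal U(M_w)$ for a unique $w=w(U)$. Each $U\in\partial\K$ comes from a unique state $1_{\{a+b\omega>0\}}$, which is an empty band, a full band or a state of zero temperature. We call these states \emph{degenerate}. In both cases we denote the equilibrium by $M(U)$.

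Put $m_w=M_w(1-M_w)$ and $z_w=Z^+(M_w)=Z^-(M_w)$, and suppose that $\gamma_\eps\to\gamma$. We insert $f_\eps=M_w+\eps m_w\varphi+\cdots$ in \eqref{eq:B}, with $\varphi$ odd in $k$. At order $\eps$ we find the cell problem
\begin{equation}\label{eq:cell}
\fa_w(\varphi,\psi)=-\langle m_w\,v\cdot(X_0+\omega X_1)\,\psi\rangle\quad\text{for all odd }\psi,
\end{equation}
where $X_0=\nabla a+bE$, $X_1=\nabla b$ and
\[
\fa_w(\varphi,\psi)=\frac12\int m_w(\varphi'-\varphi)(\psi'-\psi)\,dW_\el+\frac\gamma4\int z_w\,\CC\varphi\,\CC\psi\,dW_\ee.
\]
The solution is linear in $X=(X_0,X_1)\in\R^6$, so the formula
\[
\D(w)X=-\big(\langle v\,m_w\varphi\rangle,\langle\omega v\,m_w\varphi\rangle\big)
\]
defines a $6\times6$ matrix. The balances of mass and energy then give the energy-transport system
\begin{equation}\label{eq:ET}
\begin{aligned}
&\partial_t\rho+\nabla\cdot J_0=0,\qquad \partial_te+\nabla\cdot J_1=E\cdot J_0+R(U),\\
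&J=(J_0,J_1)=-\D(w)X,\qquad X=(\nabla a+bE,\nabla b).
\end{aligned}
\end{equation}
The field $E$ is obtained from $\rho$ by \eqref{eq:P}, and $R(U)=\langle\omega\,Q_\ph(M(U))\rangle$ is the energy relaxation term.

\subsection{Main results of the paper}
We make the following assumptions on the model. There are none on the solutions.
\begin{itemize}
\item[(A1)] \textbf{Band.} The function $\omega$ is smooth and even, with nondegenerate critical points. For every $\lambda\in I:=(\min\omega,\max\omega)$, the velocities $v(k)$ with $\omega(k)=\lambda$ span $\R^3$.
\item[(A2)] \textbf{Collisions.} The cross-sections $\phi_\el,\phi_\ee$ are continuous and positive. They are invariant under reversal of all wave vectors and under exchange of initial and final states, and $\phi_\ee$ is invariant under exchange of the two electrons. The one-variable marginals of $W_\ee$ and $W_\ph$ have bounded densities.
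\item[(A3)] \textbf{Scaling.} As $\eps\to0$, $\gamma_\eps\to\gamma\in[0,\infty)$ and $\gamma_\eps/\eps^2\to\infty$.
\end{itemize}
The last condition in (A2) says that the collision frequencies are bounded. The tight-binding band $\omega=-\sum_j\cos k_j$ satisfies (A1) and this bound for $W_\ee$; see Lemma \ref{lem:tb}.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and let $0\le f_{\eps0}\le1$ be measurable.
\begin{enumerate}
\item \textbf{Existence of weak solutions:} The system \eqref{eq:B}--\eqref{eq:P} has a global weak solution with $0\le f_\eps\le1$.
\item \textbf{Diffusive limit:} Let $f_\eps$ be any weak solutions, and suppose that $\mathcal U(f_{\eps0})\rightharpoonup U_0$ weakly-$*$ in $L^\infty(\T^3)$. Along a subsequence,
\[
f_\eps\to M(U)\quad\text{strongly in }L^p((0,T)\times\T^3\times\B)\quad\text{for all }T,p<\infty,
\]
where $U$ is a global weak solution of \eqref{eq:ET} with $U(0)=U_0$, in the sense of Definition \ref{def:ET}.
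\item \textbf{Uniqueness of the limit:} Suppose that \eqref{eq:ET} has a solution $\bar U$ on $[0,T]$ with $\bar U(0)=U_0$, with values in $\K^\circ$, and with $w(\bar U)$ Lipschitz in $(t,x)$. Then $U=\bar U$ on $[0,T]$, and the whole family converges to $M(\bar U)$ on this interval.
\end{enumerate}
\end{theorem}

The hypothesis in (2) always holds along a subsequence, so the data may be far from equilibrium, oscillating or degenerate. Taking $f_{\eps0}=M(U_0)$, we also obtain a global weak solution of \eqref{eq:ET} for every measurable $U_0:\T^3\to\K$.

The system \eqref{eq:ET} was derived formally by Ben Abdallah, Degond and G\'enieys \cite{BDG96} for $\gamma>0$. The case $\gamma=0$ corresponds to the formal derivations in \cite{BD,DLS}. The closest rigorous result is due to Ben Abdallah, Desvillettes and G\'enieys \cite{BDG00}. They prove convergence provided that
\begin{equation}\label{eq:nondeg}
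\beta\le f_\eps(t,x,k)\le1-\beta\quad\text{for some }\beta>0\text{ independent of }\eps.
\end{equation}
This hypothesis lets them bound the distance to the Fermi--Dirac distributions by the entropy dissipation. It fails for degenerate data, and no comparison principle is available to propagate it, because $Q_\ee$ does not preserve order. To our knowledge, Theorem \ref{thm:main} is the first derivation of \eqref{eq:ET} from \eqref{eq:B} for large data that needs no such hypothesis.

Our strategy comes from the work of Ghattassi, Huo and Masmoudi \cite{GHM} on radiative heat transfer. They multiply a conserved quantity, which is regular in time, by a quantity that the dissipation makes regular in space, and conclude that the Young measure is a Dirac mass. They then use a relative entropy to compare with smooth solutions. We apply this scheme to the two conserved quantities of \eqref{eq:B}. Three further points replace \eqref{eq:nondeg}. First, a state with small dissipation is strongly close to an equilibrium, possibly a degenerate one (Lemma \ref{lem:rigid}). Second, only the odd part of $f_\eps$ carries a flux, and elastic scattering alone shows that this part is $O(\eps)$. Hence no quantitative coercivity of $Q_\ee$ is needed. Third, the limit moments belong to $L^2_tH^1_x$ even across degenerate states, which allows us to treat unprepared data.

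Diffusive limits with one conservation law are well understood. See Golse and Poupaud \cite{GP} for Fermi--Dirac statistics and Masmoudi and Tayeb \cite{MT} for the Poisson coupling. The use of the div--curl lemma in such limits goes back to \cite{MM,LT}. With two conservation laws, Esposito, Garrido, Lebowitz and Marra \cite{EGLM} treat a classical gas among fixed scatterers by an expansion around a smooth solution. For fermions with conserved momentum, the compressible Euler limit is obtained by a Hilbert expansion in \cite{JZ}, and the acoustic and Stokes--Fourier limits are studied in \cite{Sa}.

As for the limit system, Degond, G\'enieys and J\"ungel \cite{DGJ} construct weak solutions when the diffusion matrix is uniformly positive definite. This property fails here, since $\D(w)\to0$ as $a\to\pm\infty$. Particular degenerate models are analysed in \cite{ZJ,BJ}.

Section \ref{sec:ex} contains the existence proof and the entropy inequality. The limit is taken in Section \ref{sec:lim}, and the relative entropy estimate is proved in Section \ref{sec:rel}. Facts about the band and the equilibria are collected in the appendices.

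\textbf{Notations:} For a smooth function $\Theta$, $\delta(\Theta)$ is the surface measure divided by $|\nabla\Theta|$ on $\{\Theta=0,\ \nabla\Theta\ne0\}$. The density of states is $N(\lambda)=\int\delta(\omega-\lambda)\,dk$. The average over energy surfaces is $\Pi f(\lambda)=N(\lambda)^{-1}\int f\,\delta(\omega-\lambda)\,dk$, and $\mathbb S=\Pi(v\otimes v)$. Functions of $\lambda$ are regarded as functions of $k$ through $\lambda=\omega(k)$. The set of regular values of $\omega$ in $I$ is $I_{\rm reg}$. Constants $c,C$ do not depend on $\eps$.

\section{Global existence of weak solutions}\label{sec:ex}

Write $\mathcal Q=\eps^{-2}(Q_\el+\gamma_\eps Q_\ee)+Q_\ph$. By Lemma \ref{lem:band}, $N$ is bounded, so all three collision measures have bounded marginals. Consequently $\mathcal Q$ is Lipschitz in $L^1(\B)$ on $\{0\le f\le1\}$, and
\begin{equation}\label{eq:AL}
\mathcal Q(f)=(1-f)A(f)-fL(f),\qquad 0\le A(f),\,L(f)\le\kappa,
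\end{equation}
for some $\kappa=\kappa(\eps)$. Since $\rho_\eps$ is bounded, the field is bounded in $L^\infty_tW^{1,p}_x$ for every $p<\infty$ and is log-Lipschitz in $x$, uniformly in $\eps$.

\begin{definition}
A weak solution of \eqref{eq:B}--\eqref{eq:P} is a measurable function $0\le f\le1$ such that, with $E$ given by \eqref{eq:P},
\[
\int_0^\infty\!\!\int_{\T^3}\Big\langle f\Big(\partial_t\psi+\frac{v\cdot\nabla_x\psi+E\cdot\nabla_k\psi}\eps\Big)+\mathcal Q(f)\psi\Big\rangle dx\,dt=-\int_{\T^3}\langle f_{\eps0}\,\psi|_{t=0}\rangle\,dx
\]
for all $\psi\in C_c^\infty([0,\infty)\times\T^3\times\B)$.
\end{definition}

Let $h(f)=f\log f+(1-f)\log(1-f)$ and
\begin{gather*}
D_\el(f)=\int\frac{(G^+-G^-)^2}{G^++G^-}\,dW_\el,\qquad D_\ee(f)=\frac12\int\frac{(Z^+-Z^-)^2}{Z^++Z^-}\,dW_\ee,\\
P(f)=\int G^-\log\frac{G^+}{G^-}\,dW_\ph.
\end{gather*}
A quotient $0/0$ counts as $0$, and so does the last integrand when $G^-=0$. That integrand is upper semicontinuous in $(f,f')$, with values in $[-\infty,1]$.

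\begin{theorem}\label{thm:ex}
A global weak solution exists. Every weak solution belongs to $C([0,\infty);L^1)$ and satisfies, for $0\le s<t$,
\begin{equation}\label{eq:H}
\Big[\int_{\T^3}\langle h(f)\rangle\,dx\Big]_s^t+\frac1{\eps^2}\int_s^t\!\!\int_{\T^3}(D_\el+\gamma_\eps D_\ee)(f)\,dx\,d\tau\le\int_s^t\!\!\int_{\T^3}P(f)\,dx\,d\tau.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{The problem with a given field.} Let $\mathcal X\subset C([0,1];H^{-1}(\T^3))$ be the set of $\rho$ with $0\le\rho\le|\B|$ and $\|\rho(t)-\rho(s)\|_{H^{-1}}\le C_\eps|t-s|$, where $C_\eps$ is fixed below. This set is convex and compact. The fields associated with $\rho\in\mathcal X$ are uniformly log-Lipschitz in $x$, and convergence in $\mathcal X$ implies their uniform convergence. By Osgood's theorem, $\eps^{-1}(v(k),E(t,x))$ has a unique measure-preserving flow, which depends continuously on $\rho$ in the uniform norm. Let $\Phi_{s,t}$ send the position at time $t$ to the position at time $s$.

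By \eqref{eq:AL}, $\mathcal G(f)=\kappa f+\mathcal Q(f)$ takes values in $[0,\kappa]$. Picard iteration in $C([0,1];L^1)$ therefore gives a unique solution $0\le f\le1$ of
\[
f(t)=e^{-\kappa t}f_{\eps0}\circ\Phi_{0,t}+\int_0^te^{-\kappa(t-s)}\mathcal G(f(s))\circ\Phi_{s,t}\,ds.
\]
This is a distributional solution of \eqref{eq:B} with the given field.

\textbf{The fixed point.} If measure-preserving maps $\Phi^n$ converge uniformly to $\Phi$, then $g\circ\Phi^n\to g\circ\Phi$ in $L^1$, uniformly for $g$ in compact subsets of $L^1$. By Gronwall's lemma, $f$ depends continuously on $\rho$. Moreover $\partial_t\langle f\rangle=-\eps^{-1}\nabla\cdot\langle vf\rangle$, so $\langle f\rangle\in\mathcal X$ for a suitable $C_\eps$. Schauder's theorem gives a solution on $[0,1]$. We repeat the construction on successive unit intervals.

\textbf{The entropy inequality.} Let $f$ be any weak solution. It solves a transport equation with a bounded source and a divergence-free field in $L^\infty_tW^{1,p}$. By the theorem of DiPerna and Lions \cite{DL}, $f$ is continuous in time with values in $L^1$, and $\frac d{dt}\int\langle\beta(f)\rangle\,dx=\int\langle\beta'(f)\mathcal Q(f)\rangle\,dx$ for $\beta\in C^1([0,1])$. We choose $\beta$ so that
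\[
\beta'(f)=\ell_\tau:=\log\frac{f+\tau}{1-f+\tau},\qquad\tau>0.
\]
The positive and negative parts of $\ell_\tau$ satisfy $(1-f)(\ell_\tau)_+\le1$ and $f(\ell_\tau)_-\le1$. If $Z\ge0$, it follows that
\[
Z\,\CC\ell_\tau\ge-Z^+\big((\ell_\tau')_-+(\ell_{\tau,1}')_-+(\ell_\tau)_++(\ell_{\tau,1})_+\big)\ge-4,
\]
and the case $Z\le0$ is symmetric. Likewise $G^-(\ell_\tau'-\ell_\tau)\le2$ and $(f'-f)(\ell_\tau'-\ell_\tau)\ge0$. We can thus let $\tau\to0$ in \eqref{eq:Q} by Fatou's lemma. Since $f'-f=G^+-G^-$ and $(p-q)\log(p/q)\ge2(p-q)^2/(p+q)$, we obtain \eqref{eq:H}.
\end{proof}

\section{Passage to the limit by weak compactness}\label{sec:lim}

We first define the limit problem. Let $\mathcal H$ be the Hilbert space of odd functions on $\B$ with $\langle(N+\gamma)\varphi^2\rangle<\infty$.

\begin{lemma}\label{lem:D}
The problem \eqref{eq:cell} has a unique solution $\varphi\in\mathcal H$. The matrix $\D(w)$ is symmetric, positive definite and smooth in $w$. Moreover
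\begin{equation}\label{eq:Dbound}
X\cdot\D(w)X=\fa_w(\varphi,\varphi),\qquad|\D(w)X|^2\le C\,X\cdot\D(w)X,
\end{equation}
with $C$ independent of $w$.
\end{lemma}

\begin{proof}
For odd $\varphi$ we have $\Pi\varphi=0$, so the elastic part of $\fa_w(\varphi,\varphi)$ is comparable to $\langle Nm_w\varphi^2\rangle$, uniformly in $w$. By (A2) and Lemma \ref{lem:W}(ii), $\fa_w$ is a scalar product equivalent to that of $\mathcal H$, and it depends smoothly on $w$. The right side of \eqref{eq:cell} is continuous on $\mathcal H$ because $\langle1/N\rangle<\infty$. The Lax--Milgram theorem gives existence, uniqueness and smoothness.

If $\tilde\varphi$ corresponds to $\tilde X$, then $\tilde X\cdot\D X=\fa_w(\tilde\varphi,\varphi)$. If $\varphi=0$, then $v\cdot(X_0+\omega X_1)\equiv0$, and $X=0$ by (A1). Finally, $|\D X|^2\le C\langle1/N\rangle\langle Nm_w^2\varphi^2\rangle\le C\fa_w(\varphi,\varphi)$.
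\end{proof}

Set $\eta(U)=\langle h(M(U))\rangle$ and $\mathcal P(U)=P(M(U))$. The function $\mathcal P$ is bounded above. On $\K^\circ$ we have $\eta'(U)=w(U)$ and $\mathcal P(U)=bR(U)$.

\begin{definition}\label{def:ET}
Let $U\in C([0,\infty);L^2(\T^3))\cap L^2_\loc([0,\infty);H^1(\T^3))$ take values in $\K$. On the set $\mathcal R=\{(t,x):U(t,x)\in\K^\circ\}$, put $\nabla w=\eta''(U)\nabla U$, define $X$ and $J$ by \eqref{eq:ET}, and let $\mathcal D=X\cdot\D(w)X$. Outside $\mathcal R$, put $J=0$ and $\mathcal D=0$. We call $U$ a weak solution of \eqref{eq:ET} if, for all $t>0$,
\begin{equation}\label{eq:HET}
\int_{\T^3}\eta(U(t))\,dx+\int_0^t\!\!\int_{\T^3}\mathcal D\,dx\,d\tau\le\int_{\T^3}\eta(U(0))\,dx+\int_0^t\!\!\int_{\T^3}\mathcal P(U)\,dx\,d\tau,
\end{equation}
and the two balance laws in \eqref{eq:ET} hold in the sense of distributions.
\end{definition}

By \eqref{eq:Dbound} and \eqref{eq:HET}, $J$ is square integrable on bounded time intervals.

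\begin{theorem}\label{thm:lim}
Let $f_\eps$ be weak solutions with $\mathcal U(f_{\eps0})\rightharpoonup U_0$ weakly-$*$. There are a subsequence and a weak solution $U$ of \eqref{eq:ET} with $U(0)=U_0$ such that, for all $T,p<\infty$,
\begin{align*}
f_\eps&\to M(U)&&\text{strongly in }L^p((0,T)\times\T^3\times\B),\\
J_\eps:=\eps^{-1}\big(\langle vf_\eps\rangle,\langle\omega vf_\eps\rangle\big)&\rightharpoonup J&&\text{weakly in }L^2((0,T)\times\T^3).
\end{align*}
\end{theorem}

Since $G^++G^-\le1$ and $Z^++Z^-\le2$, every $0\le f\le1$ satisfies
\begin{equation}\label{eq:lower}
\langle N(f-\Pi f)^2\rangle\le C\int(f'-f)^2\,dW_\el\le CD_\el(f),\qquad\int Z(f)^2\,dW_\ee\le4D_\ee(f).
\end{equation}

\subsection{States with small dissipation}
The next lemma replaces the coercivity estimate of \cite{BDG00}. For the parabolic band, Lu \cite{Lu} classified the states of zero dissipation, and the weak continuity of the cubic collision terms is due to Lions \cite{Li}.

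\begin{lemma}\label{lem:rigid}
Let $0\le f_n\le1$ be functions on $\B$ such that $D_\el(f_n)+D_\ee(f_n)\to0$ and $\mathcal U(f_n)\to U$. Then $f_n\to M(U)$ in $L^1(\B)$.
\end{lemma}

\begin{proof}
\textbf{Reduction to the energy variable.} Put $F_n=\Pi f_n:I\to[0,1]$. By \eqref{eq:lower} and $\langle1/N\rangle<\infty$, we have $f_n-F_n\to0$ in $L^1(\B)$. Hence $\int|Z(F_n)|\,dW_\ee\to0$. Let
\[
\mathcal M=\{(\lambda_1,\dots,\lambda_4)\in I^4:\lambda_1+\lambda_2=\lambda_3+\lambda_4\},
\]
with measure $d\lambda_1d\lambda_3d\lambda_4$, and write $F_i=F(\lambda_i)$. On $\mathcal M$,
\begin{equation}\label{eq:Z}
Z(F)=F_3F_4(1-F_2)-F_1\,\nu(F),\qquad\nu(F)=F_3F_4+F_2(1-F_3-F_4).
\end{equation}
By Lemma \ref{lem:W}(i), $Z(F_n)\to0$ in $L^1_\loc(\mathcal O)$, for a relatively open set $\mathcal O\subset\mathcal M$ that contains every point $(\lambda_1,\lambda_2,\lambda_1,\lambda_2)$.

Extract a subsequence with $F_n\rightharpoonup F$ weakly-$*$. Any three of the $\lambda_i$ are linear coordinates on $\mathcal M$. Testing with tensor products, we see that
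\begin{equation}\label{eq:three}
\begin{gathered}
\text{a product of at most three weakly-$*$ convergent sequences, evaluated}\\
\text{at distinct $\lambda_i$, converges weakly-$*$ to the product of the limits.}
\end{gathered}
\end{equation}
The polynomial \eqref{eq:Z} is a sum of such products. Therefore $Z(F)=0$ a.e. in $\mathcal O$.

\textbf{The weak limit is an equilibrium.} Set
\[
p_s(y)=F(y)(1-F(y+s)),\qquad q_s(y)=F(y+s)(1-F(y)).
\]
For each compact interval $I'\subset I$ there is $s_0>0$ such that
\begin{equation}\label{eq:pq}
p_s(y)\,q_s(y')=q_s(y)\,p_s(y')\quad\text{for a.e. }(y,y',s)\in I'\times I'\times(-s_0,s_0).
\end{equation}
This is the equation $Z(F)=0$ at the point $(y,y'+s,y+s,y')$. The functions $\bar p(s)=\int_{I'}p_s$ and $\bar q(s)=\int_{I'}q_s$ are continuous.

Suppose first that $0<F<1$ on a set of positive measure. For $I'$ large enough, $\bar p(0)=\bar q(0)>0$. We decrease $s_0$ so that $\bar p,\bar q>0$ and integrate \eqref{eq:pq} in $y'$. With $\ell=\log(F/(1-F))\in[-\infty,\infty]$, this gives
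\[
\ell(y+s)=\ell(y)+\log(\bar q(s)/\bar p(s))\quad\text{for a.e. }(y,s)\in I'\times(-s_0,s_0).
\]
So, for a.e. $y\in I'$, the function $\ell$ agrees a.e. on $(y-s_0,y+s_0)$ with a continuous real function or with one of the constants $\pm\infty$. These intervals overlap and cover $I'$, and $\ell$ is finite on a subset of $I'$ of positive measure. Hence $\ell$ is finite and continuous on $I'$. Its increments do not depend on $y$, so it is affine. As $I'$ is arbitrarily large, $F=M_w$ for some $w$.

Suppose now that $F\in\{0,1\}$ a.e. Then $p_s^2=p_s$ and $p_sq_s=0$. Multiplying \eqref{eq:pq} by $p_s(y)$ and integrating, we get $\bar p(s)\bar q(s)=0$. For each small $s>0$, therefore, either $F(\cdot+s)\ge F$ or $F(\cdot+s)\le F$ a.e. on $I'$. One alternative holds along a sequence $s\to0$, so the distributional derivative of $F$ has a sign in the interior of $I'$. Thus $F$ is monotone on $I$, and it is a degenerate equilibrium.

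\textbf{The convergence is strong.} If $F\in\{0,1\}$, this follows from $0\le F_n\le1$. Let $F=M_w$ and put $\tilde F_n=F_n-F$. Fix $\lambda_0\in I$ and a continuous $\chi\ge0$ with $\chi(\lambda_0)>0$. We take its support so small that $\boldsymbol\chi=\chi_1\chi_2\chi_3\chi_4$ has compact support in $\mathcal O$. Testing $Z(F_n)$ with $\boldsymbol\chi\tilde F_{n,1}$ and using \eqref{eq:Z}, we find
\begin{equation}\label{eq:test}
\int_{\mathcal M}\boldsymbol\chi\,\tilde F_{n,1}F_{n,1}\,\nu(F_n)=\int_{\mathcal M}\boldsymbol\chi\,\tilde F_{n,1}F_{n,3}F_{n,4}(1-F_{n,2})+o(1).
\end{equation}
The polynomial $\nu$ has degree two, and for fixed $\lambda_1$ any two of the other variables are coordinates. Hence $\int\chi_2\chi_3\chi_4\,\nu(F_n)\,d\lambda_3d\lambda_4$ converges pointwise and boundedly to
\[
\bar\nu(\lambda_1)=\int\chi_2\chi_3\chi_4\big(F_3F_4(1-F_2)+F_2(1-F_3)(1-F_4)\big)\,d\lambda_3\,d\lambda_4.
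\]
This function is positive wherever $\chi>0$. The left side of \eqref{eq:test} thus equals $\int_I\chi\bar\nu\tilde F_n^2+o(1)$.

On the right side we expand $F_n=F+\tilde F_n$. By \eqref{eq:three}, every term with at most three factors $\tilde F_n$ tends to zero. The remaining term need not vanish, but it has a sign:
\[
-\int_{\mathcal M}\boldsymbol\chi\,\tilde F_{n,1}\tilde F_{n,2}\tilde F_{n,3}\tilde F_{n,4}=-\big\|(\chi\tilde F_n)*(\chi\tilde F_n)\big\|_{L^2(\R)}^2\le0.
\]
Therefore $\int_I\chi\bar\nu\tilde F_n^2\to0$. Since $\lambda_0$ is arbitrary, $F_n\to F$ in $L^1(I)$, and so $f_n\to F$ in $L^1(\B)$.

The limit is an equilibrium with moments $U$, so it equals $M(U)$. It does not depend on the subsequence, which proves the lemma.
\end{proof}

Applying the lemma to $f_n=M(U_n)$ shows that $M:\K\to L^1(\B)$ is continuous. In particular $\eta$ and $R$ are continuous on $\K$.

\subsection{Proof of Theorem \ref{thm:lim}}
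By a diagonal argument it suffices to work on $\Omega_T=(0,T)\times\T^3$. We pass to subsequences without changing notation.

\textbf{Uniform estimates.} Since $h$ is bounded and $P\le C$, \eqref{eq:H} gives
\begin{equation}\label{eq:diss}
\int_{\Omega_T}(D_\el+\gamma_\eps D_\ee)(f_\eps)\le C\eps^2.
\end{equation}
By (A3), both $D_\el(f_\eps)$ and $D_\ee(f_\eps)$ tend to zero in $L^1(\Omega_T)$. Define
\[
r_\eps(k)=\frac{f_\eps(k)-f_\eps(-k)}{2\eps},\qquad g_\eps=\frac{Q_\el f_\eps+\gamma_\eps Q_\ee(f_\eps)}\eps.
\]
The function $r_\eps$ is the odd part of $(f_\eps-\Pi f_\eps)/\eps$. By \eqref{eq:lower} and \eqref{eq:diss}, it is bounded in $L^2(N\,dt\,dx\,dk)$, a space that embeds in $L^1$. The Cauchy--Schwarz inequality in \eqref{eq:Q} shows that $g_\eps$ is bounded in $L^2$. We may thus assume that
\[
r_\eps\rightharpoonup r\quad\text{in }L^2(N\,dt\,dx\,dk)\text{ and in }L^1,\qquad g_\eps\rightharpoonup g\quad\text{in }L^2.
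\]
It follows that $J_\eps\rightharpoonup J:=(\langle vr\rangle,\langle\omega vr\rangle)$ in $L^2(\Omega_T)$. We also assume that $f_\eps$ converges weakly-$*$, and denote by $U=(\rho,e)$ the limit of $U_\eps=(\rho_\eps,e_\eps)=\mathcal U(f_\eps)$.

The kinetic equation and its two moments read
\begin{gather}
\eps\partial_tf_\eps+v\cdot\nabla_xf_\eps+E_\eps\cdot\nabla_kf_\eps=g_\eps+\eps Q_\ph(f_\eps),\label{eq:kin}\\
\partial_t\rho_\eps+\nabla\cdot J_{\eps,0}=0,\qquad\partial_te_\eps+\nabla\cdot J_{\eps,1}=E_\eps\cdot J_{\eps,0}+\langle\omega Q_\ph(f_\eps)\rangle.\label{eq:bal}
\end{gather}

\textbf{Strong convergence.} For $\chi\in C_c^\infty(I_{\rm reg})$, the vector field $\psi_\chi=\chi\,\mathbb S^{-1}v$ is smooth on $\B$ by Lemma \ref{lem:band}, and $\Pi(\psi_\chi\otimes v)=\chi\,\mathrm{Id}$. Testing \eqref{eq:kin} with it gives
\begin{equation}\label{eq:grad}
\begin{aligned}
\nabla\langle\chi f_\eps\rangle={}&-\eps\partial_t\langle\psi_\chi f_\eps\rangle-\nabla\cdot\langle(\psi_\chi\otimes v)(f_\eps-\Pi f_\eps)\rangle\\
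&+\langle f_\eps\,(E_\eps\cdot\nabla_k)\psi_\chi\rangle+\langle\psi_\chi(g_\eps+\eps Q_\ph(f_\eps))\rangle.
\end{aligned}
\end{equation}
The first two terms on the right tend to zero in $H^{-1}(\Omega_T)$, and the other two are bounded in $L^2(\Omega_T)$. Hence the space-time field $(\langle\chi f_\eps\rangle,0,0,0)$ has a curl that is relatively compact in $H^{-1}_\loc$. By \eqref{eq:bal}, the fields $(\rho_\eps,J_{\eps,0})$ and $(e_\eps,J_{\eps,1})$ have divergences bounded in $L^2$. Lemma \ref{lem:dc} shows that $U_\eps\langle\chi f_\eps\rangle$ converges weakly to the product of the weak limits.

Since $0\le f_\eps\le1$, we can approximate $\rho_\eps$ and $e_\eps$ uniformly by such averages, letting $\chi$ tend to $1$ or to $\omega$ in $L^1(\B)$. We obtain $|U_\eps|^2\rightharpoonup|U|^2$. The Young measure of $U_\eps$ thus has zero variance, and $U_\eps\to U$ in $L^2(\Omega_T)$.

Along a subsequence, the hypotheses of Lemma \ref{lem:rigid} now hold at a.e. $(t,x)$. Writing $M=M(U)$, we conclude by dominated convergence that
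\[
f_\eps\to M\quad\text{and}\quad E_\eps\to E\quad\text{in }L^p,\qquad p<\infty.
\]
We can therefore pass to the limit in \eqref{eq:bal}, and obtain the balance laws of \eqref{eq:ET} with initial value $U_0$ in the weak sense. From \eqref{eq:kin} we get
\begin{equation}\label{eq:limkin}
v\cdot\nabla_xM+E\cdot\nabla_kM=g\quad\text{in the sense of distributions.}
\end{equation}

\textbf{Regularity and the initial condition.} The limit of \eqref{eq:grad} is
\[
\nabla\langle\chi M\rangle=\langle M\,(E\cdot\nabla_k)\psi_\chi\rangle+\langle\psi_\chi g\rangle.
\]
We estimate both terms using only $\|\chi\|_\infty$. If $M=M_w$, an integration by parts shows that the first term equals $-E\int_I\chi N\,\partial_\lambda M\,d\lambda$. As $M$ is monotone in $\lambda$ with values in $[0,1]$, this is at most $|E|\,\|\chi\|_\infty\|N\|_\infty$ in norm. The bound extends to degenerate $M$ by continuity. For the second term,
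\[
\langle|\psi_\chi|^2\rangle=\langle\chi^2\operatorname{tr}\mathbb S^{-1}\rangle\le C\|\chi\|_\infty^2
\]
by Lemma \ref{lem:band}. Approximating boundedly and almost everywhere, we find that
\begin{equation}\label{eq:H1}
\langle\chi M\rangle\in L^2(0,T;H^1(\T^3))\quad\text{for every }\chi\in L^\infty(I).
\end{equation}
In particular $U\in L^2(0,T;H^1)$. The balance laws give $\partial_tU\in L^2(0,T;H^{-1})$. Hence $U\in C([0,T];L^2)$ and $U(0)=U_0$.

Next we compute $g$ on $\mathcal R$. The map $U\mapsto\langle\chi M(U)\rangle$ is smooth on $\K^\circ$. On any compact subset of $\K^\circ$ it agrees with a smooth function on $\R^2$, and two Sobolev functions have the same gradient a.e. on the set where they agree. By \eqref{eq:H1}, therefore,
\[
\nabla\langle\chi M\rangle=\langle\chi\,m_w(\nabla a+\omega\nabla b)\rangle\quad\text{a.e. in }\mathcal R.
\]
We test \eqref{eq:limkin} with smooth functions $\psi(k)$ and use this formula for $\chi=\Pi(v_j\psi)$. This gives
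\begin{equation}\label{eq:g}
g=m_w\,v\cdot(X_0+\omega X_1)\quad\text{a.e. in }\mathcal R\times\B.
\end{equation}

\textbf{The flux at degenerate states.} By the Cauchy--Schwarz inequality,
\[
\langle N|r_\eps|\rangle\le\frac C\eps\int|f_\eps'-f_\eps|\,dW_\el\le C\Big(\frac{D_\el(f_\eps)}{\eps^2}\Big)^{1/2}\Big(\int(G^++G^-)(f_\eps)\,dW_\el\Big)^{1/2}.
\]
The first factor is bounded in $L^2(\Omega_T)$. The last integral converges boundedly to $2\int M(1-M)\,dW_\el$, which vanishes outside $\mathcal R$. Hence $r=0$ and $J=0$ a.e. outside $\mathcal R$.

\textbf{The flux at nondegenerate states.} On $\mathcal R$ put $\varphi=r/m_w$. Let $f_\eps^{\rm e}=f_\eps-\eps r_\eps$ be the even part of $f_\eps$. Let $Z_\eps^{\rm o}$ be the odd part of $Z(f_\eps)$ under reversal of all four wave vectors. Then
\[
\frac{Z_\eps^{\rm o}}\eps=\frac{Z(f_\eps^{\rm e}+\eps r_\eps)-Z(f_\eps^{\rm e}-\eps r_\eps)}{2\eps}=\frac12\int_{-1}^1dZ(f_\eps^{\rm e}+s\eps r_\eps)[r_\eps]\,ds.
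\]
This is a linear combination of the four values of $r_\eps$. Each of them converges weakly in $L^1(dt\,dx\,dW_\ee)$, because the marginals are bounded. The coefficients are bounded and converge in measure. Thus
\[
\eps^{-1}Z_\eps^{\rm o}\rightharpoonup dZ(M)[r]\quad\text{weakly in }L^1(dt\,dx\,dW_\ee).
\]
On $\mathcal R$, the identity $Z^+=Z^-\exp(\CC h'(f))$ and $h''(M_w)=1/m_w$ give $dZ(M)[r]=z_w\CC\varphi$.

If $\gamma>0$, then $Z_\eps^{\rm o}/\eps$ is also bounded in $L^2$, by \eqref{eq:lower} and \eqref{eq:diss}. So $\CC\varphi\in L^2(W_\ee)$ at a.e. point of $\mathcal R$. Together with Lemma \ref{lem:W}(ii), this shows that $\varphi(t,x,\cdot)\in\mathcal H$. For $\gamma=0$ the same conclusion is immediate from $r\in L^2(N\,dt\,dx\,dk)$.

Let $\psi(t,x,k)$ be bounded, odd in $k$, and zero outside a subset of $\mathcal R$ on which $w$ is bounded. Both collision measures are even, so
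\[
\langle g_\eps\psi\rangle=-\frac12\int(r_\eps'-r_\eps)(\psi'-\psi)\,dW_\el-\frac{\gamma_\eps}4\int\frac{Z_\eps^{\rm o}}\eps\,\CC\psi\,dW_\ee.
\]
In the limit we obtain
\begin{equation}\label{eq:lin}
\int_{\Omega_T}\langle g\psi\rangle=-\int_{\Omega_T}\fa_w(\varphi,\psi).
\end{equation}
Bounded odd functions are dense in the separable space $\mathcal H$. By \eqref{eq:g} and \eqref{eq:lin}, $\varphi$ solves \eqref{eq:cell} at a.e. point of $\mathcal R$. Hence $J=-\D(w)X$ and $\mathcal D=\fa_w(\varphi,\varphi)$ there.

\textbf{The entropy inequality.} Take $\psi$ as above. The inequality $z^2/p\ge zy-py^2/4$ gives
\begin{align*}
\frac{D_\el+\gamma_\eps D_\ee}{\eps^2}\ge{}&-2\langle g_\eps\psi\rangle-\frac14\int(G^++G^-)(\psi'-\psi)^2\,dW_\el\\
&-\frac{\gamma_\eps}8\int(Z^++Z^-)(\CC\psi)^2\,dW_\ee,
\end{align*}
where all quantities are evaluated at $f_\eps$. By \eqref{eq:lin}, the integral of the right side over $(s,t)\times\T^3$ converges to that of $2\fa_w(\varphi,\psi)-\fa_w(\psi,\psi)$. We choose for $\psi$ the truncation of $\varphi$ at height $n$, restricted to the set where $|w|+\|\varphi\|_{\mathcal H}\le L$. Letting $n\to\infty$ and then $L\to\infty$, we get
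\[
\liminf_{\eps\to0}\frac1{\eps^2}\int_s^t\!\!\int_{\T^3}(D_\el+\gamma_\eps D_\ee)(f_\eps)\ge\int_s^t\!\!\int_{\T^3}\mathcal D.
\]
The integrand of $P$ is upper semicontinuous and bounded above. So Fatou's lemma gives $\limsup\int_s^t\int P(f_\eps)\le\int_s^t\int\mathcal P(U)$. Also $\int\langle h(f_\eps(t))\rangle\,dx\to\int\eta(U(t))\,dx$ for a.e. $t$.

Passing to the limit in \eqref{eq:H}, we obtain \eqref{eq:HET} with initial time $s$ in place of $0$, for a.e. $0<s<t$. Since $U\in C([0,T];L^2)$ and $\eta$ is continuous on $\K$, we may let $s\to0$, and the inequality extends to every $t$. This completes the proof. \qed

\section{The relative entropy method}\label{sec:rel}

We now compare a weak solution $U$ with a strong solution $\bar U$. By a strong solution on $[0,T]$ we mean a distributional solution of \eqref{eq:ET} with values in $\K^\circ$ for which $\bar w=w(\bar U)$ is Lipschitz on $[0,T]\times\T^3$. Bars mark the quantities attached to $\bar U$, and constants in this section may depend on $\bar U$ and $T$.

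\begin{theorem}\label{thm:ws}
If $U$ is a weak solution and $\bar U$ is a strong solution, then
\[
\|U(t)-\bar U(t)\|_{L^2(\T^3)}\le C\|U(0)-\bar U(0)\|_{L^2(\T^3)},\qquad0\le t\le T.
\]
\end{theorem}

The relative entropy is
\[
\mathcal E(t)=\int_{\T^3}\big(\eta(U)-\eta(\bar U)-\bar w\cdot(U-\bar U)\big)\,dx.
\]
Its integrand equals $\langle h(M)-h(\bar M)-h'(\bar M)(M-\bar M)\rangle$, and $h''\ge4$. Moreover $\eta$ is bounded on $\K$ and smooth near the compact range of $\bar U$. Hence
\begin{equation}\label{eq:equiv}
c\|U-\bar U\|_{L^2}^2\le\mathcal E\le C\|U-\bar U\|_{L^2}^2.
\end{equation}

The variable $w$ is not defined at degenerate states, so we cut it off. Related truncations are used by Fischer \cite{Fi} and Hopf \cite{Ho}. Let $\K'\subset\K^\circ$ be a compact convex neighbourhood of the range of $\bar U$. Let $\zeta\in C_c^\infty(\K^\circ)$ equal $1$ near $\K'$, and put
\[
\Gamma=(\Gamma_0,\Gamma_1)=\zeta(U)(w-\bar w)\in L^2(0,T;H^1).
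\]
We write $\nabla\Gamma=(\nabla\Gamma_0,\nabla\Gamma_1)\in\R^6$.

\begin{lemma}\label{lem:rel}
For $0\le t\le T$,
\[
\mathcal E(t)\le\mathcal E(0)+\int_0^t\!\!\int_{\T^3}\big(\mathcal I+C|U-\bar U|^2\big)\,dx\,d\tau,
\]
where
\begin{align*}
\mathcal I={}&-\mathcal D-\bar X\cdot J-\bar b(E-\bar E)\cdot J_0-\bar J\cdot\nabla\Gamma-\Gamma_1\bar E\cdot\bar J_0\\
&+\mathcal P(U)-\bar bR(U)-\Gamma_1R(\bar U).
\end{align*}
\end{lemma}

\begin{proof}
Testing the balance laws for $U$ with $\bar w$ gives
\[
\frac d{dt}\int\bar w\cdot U=\int\big(\partial_t\bar w\cdot U+\bar X\cdot J+\bar b(E-\bar E)\cdot J_0+\bar bR(U)\big).
\]
Since $\eta'(\bar U)=\bar w$, we also have $\frac d{dt}\int(\bar w\cdot\bar U-\eta(\bar U))=\int\partial_t\bar w\cdot\bar U$. Combining these identities with \eqref{eq:HET}, we find that $\mathcal E(t)-\mathcal E(0)$ is at most
\[
\int_0^t\!\!\int\big(-\mathcal D-\bar X\cdot J-\bar b(E-\bar E)\cdot J_0+\mathcal P(U)-\bar bR(U)-\partial_t\bar w\cdot(U-\bar U)\big).
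\]
The last product equals $\partial_t\bar U\cdot\eta''(\bar U)(U-\bar U)$. We claim that
\[
|\eta''(\bar U)(U-\bar U)-\Gamma|\le C|U-\bar U|^2.
\]
For $U\in\K'$ this is Taylor's formula. Otherwise the left side is bounded and $|U-\bar U|\ge c$. Finally, testing the equations for $\bar U$ with $\Gamma$ gives
\[
\int\partial_t\bar U\cdot\Gamma=\int\big(\bar J\cdot\nabla\Gamma+\Gamma_1\bar E\cdot\bar J_0+\Gamma_1R(\bar U)\big).
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ws}]
We show that
\begin{equation}\label{eq:I}
\mathcal I\le C\big(|U-\bar U|^2+|E-\bar E|^2\big)\quad\text{a.e.}
\end{equation}
On the set where $U\in\K'$ we have $\Gamma=w-\bar w$, $\mathcal D=-X\cdot J$ and $\mathcal P(U)=bR(U)$. There
\[
\bar J\cdot\nabla\Gamma+\Gamma_1\bar E\cdot\bar J_0=\bar J\cdot(X-\bar X)-b\,\bar J_0\cdot(E-\bar E),
\]
and consequently
\[
\mathcal I=(X-\bar X)\cdot(J-\bar J)+(E-\bar E)\cdot(b\bar J_0-\bar bJ_0)+(b-\bar b)(R(U)-R(\bar U)).
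\]
On $\K'$ the matrix $\D$ is uniformly positive definite, and $\D$, $w$ and $R$ are Lipschitz. In particular $J-\bar J=-\D(w)(X-\bar X)+O(|U-\bar U|)$. Young's inequality gives \eqref{eq:I} on this set.

On the set where $U\notin\K'$ we have $|U-\bar U|\ge c$. By \eqref{eq:Dbound}, $|J|\le C\sqrt{\mathcal D}$. Since $\D\ge c$ on the support of $\zeta$ and $E$ is bounded, also $|\nabla\Gamma|\le C(1+\sqrt{\mathcal D})$. The functions $R$ and $\Gamma$ are bounded, and $\mathcal P$ is bounded above. Thus
\[
\mathcal I\le-\mathcal D+C(1+\sqrt{\mathcal D})\le C\le C|U-\bar U|^2.
\]
This proves \eqref{eq:I}.

By \eqref{eq:P}, $\|E-\bar E\|_{L^2}\le C\|\rho-\bar\rho\|_{L^2}$. Lemma \ref{lem:rel} and \eqref{eq:equiv} then give $\mathcal E(t)\le\mathcal E(0)+C\int_0^t\mathcal E$, and Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Theorems \ref{thm:ex} and \ref{thm:lim}. In part (3), Theorem \ref{thm:ws} shows that every limit point equals $M(\bar U)$ on $[0,T]$. Hence the whole family converges.
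\end{proof}

\begin{rem}
The argument is qualitative and gives no rate in $\eps$. We have not treated walls or contacts. The boundedness of the band is essential, so the parabolic approximation $\omega=|k|^2/2$ on $\R^3$ is not covered. We do not claim uniqueness of weak solutions of \eqref{eq:ET} in the absence of a strong solution.
\end{rem}

\appendix

\section{Properties of the band and of the collision measure}

\begin{lemma}\label{lem:band}
Under (A1), $N$ is bounded on $I$ and bounded away from zero on compact subsets of $I$, and $\langle1/N\rangle=|I|$. The matrix $\mathbb S$ is smooth and positive definite on $I_{\rm reg}$, and $\langle\operatorname{tr}\mathbb S^{-1}\rangle<\infty$.
\end{lemma}

\begin{proof}
We use a partition of unity. Neighbourhoods of regular points make smooth contributions to $N$ and $N\mathbb S$. Near a critical point, Morse coordinates give $\omega=\lambda_0\pm y_1^2\pm y_2^2\pm y_3^2$. Two of the signs agree, and polar coordinates in those two variables show that the contribution to $N$ is bounded. Smoothness on $I_{\rm reg}$ follows as well.

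Given $\lambda_0\in I$, choose three points of $\{\omega=\lambda_0\}$ with independent velocities. Their neighbourhoods show that $N\mathbb S\ge c\,\mathrm{Id}$ near $\lambda_0$. As $N$ and $\mathbb S$ are bounded above, both are bounded below there. The coarea formula gives $\langle1/N\rangle=|I|$.

Let $\lambda$ be at a small distance $d$ from an endpoint of $I$. The level set is then a finite union of small spheres around nondegenerate extrema $k_0$, on which $v=\nabla^2\omega(k_0)(k-k_0)+O(d)$. Rescaling by $\sqrt d$ gives $N\le Cd^{1/2}$ and $\mathbb S\ge cd\,\mathrm{Id}$. Hence $N\operatorname{tr}\mathbb S^{-1}\le Cd^{-1/2}$, which is integrable in $\lambda$.
\end{proof}

\begin{lemma}\label{lem:W}
Assume (A1) and (A2).
\begin{itemize}
\item[(i)] Let $\lambda_1,\lambda_2\in I$. Near $(\lambda_1,\lambda_2,\lambda_1,\lambda_2)$, the image of $W_\ee$ under the map $(\omega,\omega_1,\omega',\omega_1')$ dominates a positive multiple of Lebesgue measure on $\mathcal M$.
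\item[(ii)] Every measurable $\varphi:\B\to\R$ satisfies $\langle\varphi^2\rangle\le C\langle N\varphi^2\rangle+C\int(\CC\varphi)^2\,dW_\ee$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (A1) we can choose $k$ and $k_1$ with energies $\lambda_1,\lambda_2$ and linearly independent velocities. At $(k,k_1,q=0)$ the differentials of $\omega$, $\omega_1$, $\omega'-\omega$ and $\omega_1'-\omega_1$ are
\[
v(k)\cdot dk,\qquad v(k_1)\cdot dk_1,\qquad v(k)\cdot dq,\qquad-v(k_1)\cdot dq.
\]
They are independent, so the four energies can be completed to local coordinates by five variables $y$. In these coordinates $W_\ee$ is $\delta(\lambda_3+\lambda_4-\lambda_1-\lambda_2)\,d\lambda\,dy$ times a positive continuous density. Integrating in $y$ proves (i).

(ii) Let $\mathcal Z$ be the finite set of global extrema of $\omega$. Outside any neighbourhood of $\mathcal Z$, $N$ is bounded below. Fix $k_0\in\mathcal Z$ and a point $p$ with $v(p)\ne0$. With $k=k_0$ and $k_1=p$, the function $q\mapsto\CC\omega$ vanishes at $q=0$ and has gradient $-v(p)$ there. So it has a small zero $q_0\ne0$ at which its gradient is nonzero and none of $p$, $k_0+q_0$, $p-q_0$ lies in $\mathcal Z$.

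Let $\mathcal V$ be a small neighbourhood of $(k_0,p,q_0)$. Since $\nabla_q\CC\omega\ne0$ on $\mathcal V$, the $k$-marginal of $W_\ee|_{\mathcal V}$ is bounded below near $k_0$. On $\mathcal V$ the other three wave vectors stay away from $\mathcal Z$. We integrate
\[
\varphi^2\le4\big((\CC\varphi)^2+\varphi_1^2+(\varphi')^2+(\varphi_1')^2\big)
\]
over $\mathcal V$ and use the upper bound on the marginals. This controls the integral of $\varphi^2$ near $k_0$ by the right side of (ii).
\end{proof}

\begin{lemma}\label{lem:tb}
The band $\omega=-\sum_{j=1}^3\cos k_j$ satisfies (A1). For every cross-section $\phi_\ee$ as in (A2), the marginals of $W_\ee$ have bounded densities.
\end{lemma}

Bounds of this kind for the lattice collision operator appear in \cite{LMS}. We include a short proof.

\begin{proof}
At each critical point the Hessian is diagonal with entries $\pm1$. The level $\lambda\in(-3,3)$ contains the points $(\pm\vartheta,\pm\vartheta,\pm\vartheta)$ with $\cos\vartheta=-\lambda/3$, and their velocities span $\R^3$.

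By symmetry it suffices to bound the $k$-marginal. We approximate $\delta$ by Gaussians and use Fatou's lemma and the Fourier transform. The density of the marginal is then at most $C\int_\R Y(s)^3\,ds$, where
\[
Y(s)=\int_0^{2\pi}\Big|\int_0^{2\pi}e^{is(\cos p-\cos(p-q))}\,dp\Big|\,dq.
\]
We have $\cos p-\cos(p-q)=-2\sin(q/2)\sin(p-q/2)$. By stationary phase, the inner integral is bounded by $C(1+|s\sin(q/2)|)^{-1/2}$. Hence $Y(s)\le C(1+|s|)^{-1/2}$, and $Y^3$ is integrable.
\end{proof}

\section{Lemmas used in the compactness argument}

\begin{lemma}[Murat \cite{Mu}, Tartar \cite{Ta}]\label{lem:dc}
Let the vector fields $A_n,B_n$ converge weakly in $L^2_\loc$ to $A,B$ on an open subset of $\R^d$. If $\operatorname{div}A_n$ and $\operatorname{curl}B_n$ are relatively compact in $H^{-1}_\loc$, then $A_n\cdot B_n\to A\cdot B$ in the sense of distributions.
\end{lemma}

\begin{lemma}\label{lem:eq}
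The map $w\mapsto\mathcal U(M_w)$ is a diffeomorphism from $\R^2$ onto $\K^\circ$, and its inverse is $\eta'$. The points of $\partial\K$ are the moments of the functions $1_{\{a+b\omega>0\}}$ with $(a,b)\ne0$. Each of these points is the moment of only one function $0\le f\le1$.
\end{lemma}

\begin{proof}
The level sets of $\omega$ are null. For $w\ne0$, the maximum of $w\cdot\mathcal U(f)$ over $0\le f\le1$ is therefore $\langle(a+b\omega)_+\rangle$, and it is attained only at $f=1_{\{a+b\omega>0\}}$. Every boundary point of $\K$ has a supporting line, so the assertions on $\partial\K$ follow.

The function $\Xi(w)=\langle\log(1+e^{a+b\omega})\rangle$ has gradient $\mathcal U(M_w)$ and a positive definite Hessian. Its gradient is thus injective and open, with values in $\K^\circ$. If $U\in\K^\circ$, then
\[
\Xi(w)-w\cdot U\ge\max_{U'\in\K}w\cdot(U'-U)\ge c|w|.
\]
The left side therefore has a minimum, at which $\nabla\Xi(w)=U$. Finally $\langle h(M_w)\rangle=w\cdot\mathcal U(M_w)-\Xi(w)$. So $\eta$ is the Legendre transform of $\Xi$ on $\K^\circ$, and $\eta'(U)=w(U)$.
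\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} N. Ben Abdallah and P. Degond, \emph{On a hierarchy of macroscopic models for semiconductors}, J. Math. Phys. 37 (1996), 3306--3333.

\bibitem{BDG96} N. Ben Abdallah, P. Degond and S. G\'enieys, \emph{An energy-transport model for semiconductors derived from the Boltzmann equation}, J. Stat. Phys. 84 (1996), 205--231.

\bibitem{BDG00} N. Ben Abdallah, L. Desvillettes and S. G\'enieys, \emph{On the convergence of the Boltzmann equation for semiconductors toward the energy transport model}, J. Stat. Phys. 98 (2000), 835--870.

\bibitem{BJ} M. Braukhoff and A. J\"ungel, \emph{Energy-transport systems for optical lattices: derivation, analysis, simulation}, Math. Models Methods Appl. Sci. 28 (2018), 579--614.

\bibitem{DGJ} P. Degond, S. G\'enieys and A. J\"ungel, \emph{A system of parabolic equations in nonequilibrium thermodynamics including thermal and electrical effects}, J. Math. Pures Appl. 76 (1997), 991--1015.

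\bibitem{DLS} P. Degond, C. D. Levermore and C. Schmeiser, \emph{A note on the energy-transport limit of the semiconductor Boltzmann equation}, in Transport in Transition Regimes, IMA Vol. Math. Appl. 135, Springer, 2004, 137--153.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{EGLM} R. Esposito, P. L. Garrido, J. L. Lebowitz and R. Marra, \emph{Diffusive limit for a Boltzmann-like equation with non-conserved momentum}, Nonlinearity 32 (2019), 4834--4852.

\bibitem{Fi} J. Fischer, \emph{Weak-strong uniqueness of solutions to entropy-dissipating reaction-diffusion equations}, Nonlinear Anal. 159 (2017), 181--207.

\bibitem{GHM} M. Ghattassi, X. Huo and N. Masmoudi, \emph{On the diffusive limits of radiative heat transfer system I: well-prepared initial and boundary conditions}, SIAM J. Math. Anal. 54 (2022); arXiv:2007.13209.

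\bibitem{GP} F. Golse and F. Poupaud, \emph{Limite fluide des \'equations de Boltzmann des semi-conducteurs pour une statistique de Fermi--Dirac}, Asymptotic Anal. 6 (1992), 135--160.

\bibitem{Ho} K. Hopf, \emph{Weak-strong uniqueness for energy-reaction-diffusion systems}, Math. Models Methods Appl. Sci. 32 (2022), 1015--1069.

\bibitem{JZ} N. Jiang and K. Zhou, \emph{The compressible Euler and acoustic limits from quantum Boltzmann equation with Fermi--Dirac statistics}, arXiv:2111.07784.

\bibitem{Ju} A. J\"ungel, \emph{Transport Equations for Semiconductors}, Lecture Notes in Physics 773, Springer, 2009.

\bibitem{Li} P.-L. Lions, \emph{Compactness in Boltzmann's equation via Fourier integral operators and applications. III}, J. Math. Kyoto Univ. 34 (1994), 539--584.

\bibitem{LT} P.-L. Lions and G. Toscani, \emph{Diffusive limit for finite velocity Boltzmann kinetic models}, Rev. Mat. Iberoamericana 13 (1997), 473--513.

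\bibitem{Lu} X. Lu, \emph{On spatially homogeneous solutions of a modified Boltzmann equation for Fermi--Dirac particles}, J. Stat. Phys. 105 (2001), 353--388.

\bibitem{LMS} J. Lukkarinen, P. Mei and H. Spohn, \emph{Global well-posedness of the spatially homogeneous Hubbard--Boltzmann equation}, Comm. Pure Appl. Math. 68 (2015), 758--807.

\bibitem{MM} P. Marcati and A. Milani, \emph{The one-dimensional Darcy's law as the limit of a compressible Euler flow}, J. Differential Equations 84 (1990), 129--147.

\bibitem{MT} N. Masmoudi and M. L. Tayeb, \emph{Diffusion limit of a semiconductor Boltzmann--Poisson system}, SIAM J. Math. Anal. 38 (2007), 1788--1807.

\bibitem{Mu} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 5 (1978), 489--507.

\bibitem{Sa} P. Sampaio, \emph{Hydrodynamic limits for the Boltzmann--Fermi--Dirac equation: acoustic and Stokes--Fourier}, arXiv:2609.30231.

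\bibitem{Ta} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, in Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.

\bibitem{ZJ} N. Zamponi and A. J\"ungel, \emph{Global existence analysis for degenerate energy-transport models for semiconductors}, J. Differential Equations 258 (2015), 2339--2363.

\end{thebibliography}

\end{document}
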